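\documentclass{amsart}

\usepackage{amssymb, amsmath}

\newcommand{\la}{\lambda}
\newcommand{\pp}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\numberwithin{equation}{section}

\begin{document}

\title[Homomorphism spaces into two part Weyl modules]{On the dimensions of homomorphism spaces into Weyl modules corresponding to partitions with two parts}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $K$ be an infinite field of characteristic $p>0$ and let $\la,\mu$ be partitions of $r$, where $\mu$ has at most two parts. We determine the dimension of the space of homomorphisms $\Delta(\la)\to\Delta(\mu)$ of Weyl modules for $GL_n(K)$ in three situations: when $(\la_2,\la_3,\dots)$ is a James partition, when $\la_1\not\equiv-2 \bmod p$, and, for arbitrary $\la$, when a power of $p$ greater than $\min\{\la_2,\mu_2\}$ divides $\mu_1-\mu_2+1$. In the first two the dimension is at most 2. In general, for each $p$ every positive integer occurs, and the largest dimension in degrees up to $r$ is $r^{(1/2+o(1))\log_p r}$.
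\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be an infinite field of characteristic $p>0$ and let $\Delta(\la)$ be the Weyl module of $GL_n(K)$ attached to a partition $\la$ of $r$. The numbers
\[\hom(\la,\mu)=\dim\Hom_{GL_n(K)}(\Delta(\la),\Delta(\mu))\]
are known only for special families of partitions. For $\mu=(r)$ the answer goes back to James \cite[Theorem 24.4]{Jam}: it is 1 for the partitions $\la$ now called James partitions, and 0 for all others. The group $GL_3(K)$ was settled by Cox and Parker \cite{CoP} for $p>2$ and recently by Maliakas and Stergiopoulou \cite{MS2} for $p=2$. There too the dimension is at most 1.

Suppose $\mu$ has two parts. Maliakas and Stergiopoulou \cite[Theorem 3.1]{MS1} proved that $\hom(\la,\mu)\neq0$ if $(\la_2,\la_3,\dots)$ is a James partition, $\mu_2\le\la_1\le\mu_1$, and $\la_1-\mu_2+1$ is divisible by a suitable power of $p$. They gave further conditions under which $\hom(\la,\mu)\ge2$ and asked what happens for $\mu_2>\la_1$. Their sufficient condition was extended in \cite{EMS} to partitions $\mu$ with more parts. For complex Hecke algebras and $\mu_2\le\la_1$, the analogous spaces were found by Lyle \cite{Ly2} and have dimension at most 1.

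In this paper we compute dimensions. The main result, Theorem 3.2, gives $\hom(\la,\mu)$ for every two part $\mu$ whenever $(\la_2,\la_3,\dots)$ is a James partition, with no further hypothesis. It also shows that if $\la_1\not\equiv-2\bmod p$, then the conditions of \cite{MS1} are necessary as well as sufficient. Theorem 3.3 treats arbitrary $\la$ under a divisibility condition on $\mu_1-\mu_2+1$. We do not obtain a formula for all pairs; the cases left open are listed in Remarks 3.5.

Homomorphism spaces of arbitrarily large dimension were found by Dodge \cite{Do} and Lyle \cite{Ly1}, using partitions $\mu$ with more and more parts. Theorem 3.4 shows that two parts suffice, for every $p$, and gives matching upper and lower asymptotics for the logarithm of the largest dimension.

The proofs use the classical duality between $GL_n$ and $GL_2$, good filtrations for $SL_2$, and a form of the Cartier operator. Recursions that divide the partitions by roughly $p$ appear for $GL_3(K)$ in \cite{CoP} and \cite{MS2}. Along the way we compute the homomorphisms from any Weyl module to a tensor product of two divided powers. The related problem of fixed points of Young subgroups on Specht modules was studied by Donkin and Geranios \cite{DG}.

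Section 2 translates the problem into one about invariants of $SL_2$. The results are stated in Section 3, and Section 4 contains the reductions on which they rest. Theorems 3.2 and 3.3 are proved in Section 5 and Theorem 3.4 in Section 6.

\section{Preliminaries}

\subsection{Notation}
All partitions have at most $n$ parts, where $n\ge 2$, and $D_aV$ is the $a$th divided power of the natural module $V=K^n$. The dimensions we study are unchanged by field extension, so we assume that $K$ is algebraically closed.

For an integer $b\ge0$ let $\pp{b}$ be the least power of $p$ greater than $b$. Thus $\pp{0}=1$. A partition $\nu$ is a \emph{James partition} if $\pp{\nu_{i+1}}$ divides $\nu_i+1$ for all $i$. We use the following consequence of Lucas' theorem, see \cite[Corollary 22.5]{Jam}.

\begin{lemma}
Let $a,b\ge0$. Then $p$ divides $\binom{a+t}{t}$ for all $1\le t\le b$ if and only if $\pp{b}$ divides $a+1$.
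\end{lemma}

Let $G=SL_2(K)$ act on polynomials in vector variables $w_i=(x_i,y_i)$, $i\ge0$, and put $[ij]=x_iy_j-x_jy_i$. We write $S^a$ for the module of forms of degree $a$ in one vector variable, with $S^a=0$ for $a<0$. For $\nu=(\nu_1,\dots,\nu_k)$ we regard $S^\nu=S^{\nu_1}\otimes\dots\otimes S^{\nu_k}$ as the space of polynomials homogeneous of degree $\nu_i$ in $w_i$ for each $i$. If $q$ is a power of $p$, then $f^{[q]}$ is obtained from $f$ by replacing each variable by its $q$th power, and $Y^{[q]}$ is the corresponding Frobenius twist of a module $Y$.

\subsection{Modules for $SL_2$}
A finite dimensional $G$-module is called \emph{good} if it has a filtration with quotients $S^a$, and \emph{acyclic} if its $G$-cohomology vanishes in positive degrees. A surjection with acyclic kernel is surjective on invariants. Let $G_1$ be the first Frobenius kernel of $G$. We recall some standard facts; see \cite[II.3, II.4, II.E]{Jan} and \cite{Don}, and \cite{DP} for (F2). Here $q$ is any power of $p$.

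\begin{enumerate}
\item[(F1)] For $a\ge0$ and $c\ge q-1$ there is an exact sequence
\begin{equation}\label{CG}
0\to (S^{a-1})^{[q]}\otimes S^{c-q}\xrightarrow{\ [12]^q\ }(S^a)^{[q]}\otimes S^c\xrightarrow{\ w_1=w_2\ }S^{qa+c}\to0.
\end{equation}
(The general case follows from $q=1$, as $K[x,y]$ is free over $K[x^q,y^q]$.) Hence $S^a\otimes S^c$ has a filtration with quotients $S^{a+c-2i}$, $0\le i\le\min\{a,c\}$, and tensor products of good modules are good. Good modules are acyclic.
\item[(F2)] The invariant polynomials are generated by the brackets $[ij]$. In particular, a multihomogeneous invariant of three vectors is a scalar multiple of a monomial in the brackets, and this monomial is determined by the degrees.
\item[(F3)] Multiplication gives $(S^a)^{[q]}\otimes S^{q-1}\cong S^{qa+q-1}$. The modules $S^{q-1}$ and $S^0,\dots,S^{p-1}$ are simple.
\item[(F4)] If all weights of $Y$ are at most $a+1$, then $Y\otimes S^a$ is good. (This is the tensor identity combined with $H^1(\mathbb P^1,\mathcal O(i))=0$ for $i\ge-1$.)
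\item[(F5)] For $0\le h\le p-1$ let $T_h$ be the indecomposable tilting module of highest weight $2p-2-h$. It is a self dual summand of $S^{p-1}\otimes S^{p-1-h}$, and over $G_1$ it is the projective cover of $S^h$. We have $T_{p-1}=S^{p-1}$, and for $h<p-1$ the character of $T_h$ is that of $S^h\oplus S^{2p-2-h}$. A tilting module that is projective over $G_1$ is a direct sum of modules $T_h\otimes X^{[p]}$ with $X$ tilting.
\end{enumerate}

\subsection{Relations}
For $i\ne j$ let $E_{ij}^{(t)}f$ be the coefficient of $s^t$ after the substitution $w_i\mapsto w_i+sw_j$ in $f$. These operators commute with $G$. We put $E_{ij}=E_{ij}^{(1)}$ and $E_i^{(t)}=E_{i,i+1}^{(t)}$. Note that $E_{ij}^p=0$ and that $E_{ij}^{(t)}$ commutes with multiplication by $[ij]$.

Let $\nu=(\nu_1,\dots,\nu_k)$ be a sequence of integers and let $b\in\{0,1,\dots,\infty\}$. Write $\nu(i,t)=(\nu_1,\dots,\nu_i+t,\nu_{i+1}-t,\dots,\nu_k)$. For a $G$-module $M$ define
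\begin{align*}
Q(\nu,b)&=S^\nu\Big/\sum E_i^{(t)}S^{\nu(i,t)},\\
P(\nu,b;M)&=(S^\nu\otimes M)^G\Big/\sum E_i^{(t)}(S^{\nu(i,t)}\otimes M)^G,
\end{align*}
where the sums range over $1\le i<k$ and $t\ge1$, subject to $t\le b$ when $i=k-1$. Elements of the denominators are called \emph{relations}. We may always replace $b$ by $\min\{b,\nu_k\}$. The module $Q(\nu,b)$ is graded by the degree in $y_1,\dots,y_k$. The functor $P(\nu,b;-)$ is right exact on short exact sequences of good modules, and there is a natural map
\begin{equation}\label{nat}
P(\nu,b;M)\to(Q(\nu,b)\otimes M)^G.
\end{equation}
For $i<j$ and $t\geq 1$, the operator $E_{ij}^{(t)}$ is a linear combination of nonempty products of the $E_h^{(u)}$ with $i\le h<j$ and $1\le u\le t$, see \cite[II.1.12]{Jan}. So its image consists of relations if $j<k$ or $t\le b$.

\begin{lemma}
Let $\la$ and $\mu=(\mu_1,\mu_2)$ be partitions of $r$. Then $\Hom_{GL_n(K)}(\Delta(\la),\Delta(\mu))$ is dual to $P(\la,\infty;S^{\mu_1-\mu_2})$, and $\Hom_{GL_n(K)}(\Delta(\la),D_{r-u}V\otimes D_uV)$ is dual to the degree $u$ part of $Q(\la,\infty)$.
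\end{lemma}

\begin{proof}
Homomorphisms from $\Delta(\la)$ correspond to vectors of weight $\la$ killed by all positive divided powers of the simple raising operators \cite[II.2.13]{Jan}. The dual of $D_{r-u}V\otimes D_uV$ is the space of polynomials of degree $r-u$ in $x_1,\dots,x_n$ and degree $u$ in $y_1,\dots,y_n$, and the transposes of these divided powers are the $E_i^{(t)}$. This gives the second statement.

Dualizing the presentation of $\Delta(\mu)$ in \cite[Theorem II.3.16]{ABW} identifies $\Delta(\mu)^*$ with the polynomials of bidegree $(\mu_1,\mu_2)$ invariant under the simultaneous substitutions $y_i\mapsto y_i+sx_i$. By Frobenius reciprocity, those in $S^\nu$ form a space naturally isomorphic to $(S^\nu\otimes S^{\mu_1-\mu_2})^G$.
\end{proof}

\section{Main results}

The dimensions will be expressed through polynomials $H_\la(z)$ with nonnegative integer coefficients. Put $\chi_c(z)=1+z+\dots+z^c$. For an integer $a$ let $a'=\lfloor(a+1)/p\rfloor-1$; for a sequence, the prime is applied to each entry.

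\begin{definition}
Let $\nu=(\nu_1,\dots,\nu_k)$ and $b$ be as in 2.3. If some entry of $\nu$ is negative, let $H(\nu,b)=0$. Otherwise, if $k=1$, let $H(\nu,b)=\chi_{\nu_1}$. If $k\ge2$, write $\nu=(\bar\nu,a,c)$, where $\bar\nu$ may be empty, replace $b$ by $\min\{b,c\}$, and apply one of the following rules.
\begin{enumerate}
\item[(H1)] If $b=0$, then $H(\nu,b)=\chi_c\, H((\bar\nu,a),\infty)$.
\item[(H2)] If $b>0$ and some entry of $\bar\nu$ is not $-2$ modulo $p$, then $H(\nu,b)=H((\bar\nu,a+c),a)$ when $\pp{b}$ divides $a+1$, and $H(\nu,b)=0$ otherwise.
\item[(H3)] If $b>0$ and all entries of $\bar\nu$ are $-2$ modulo $p$, we call $(\nu,b)$ \emph{reduced}. Let $j\in\{0,\dots,p-1\}$ be the residue of $a+1$ and put
\[(\nu^*,c^*,b^*)=\begin{cases}\big((\bar\nu',a'),\ c+p-1-j,\ \lfloor b/p\rfloor\big)&\text{if }c\ge j,\\ \big(\bar\nu',\ a-c,\ \infty\big)&\text{if }c<j.\end{cases}\]
Then
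\[H(\nu,b)(z)=z^{(k-2)(p-1)+\min\{c,j\}}\sum_{\rho=0}^{p-1}z^\rho\, H\big((\nu^*,\lfloor\tfrac{c^*-\rho}{p}\rfloor),b^*\big)(z^p).\]
\end{enumerate}
For a partition $\la$ we put $H_\la=H(\la,\infty)$.
\end{definition}

The recursion ends, since the first two rules shorten $\nu$ and the third divides the sum of its entries by at least $p$. Recall that $\hom(\la,\mu)=0$ unless $\la_1\le\mu_1$.

\begin{theorem}
Let $\la=(\la_1,\dots,\la_m)$ and $\mu=(\mu_1,\mu_2)$ be partitions of $r$, where $m\ge2$, $\la_m\ne0$ and $d=\mu_1-\la_1\ge0$.
\begin{enumerate}
\item If $(\la_2,\dots,\la_m)$ is not a James partition and $\la_1\not\equiv-2\bmod p$, then $\hom(\la,\mu)=0$.
\end{enumerate}
Suppose that $(\la_2,\dots,\la_m)$ is a James partition. If $m\ge3$, put $q=\pp{\la_3}$ and $\sigma=\la_3+\dots+\la_m$, and write $d=qD+\gamma$ with $0\le\gamma<q$.
\begin{enumerate}
\setcounter{enumi}{1}
\item Let $m=2$ or $\la_1\not\equiv-2\bmod q$. Then $\hom(\la,\mu)=1$ if
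\[\mu_2\le\la_1\quad\text{and}\quad\pp{\min\{\la_2,d\}}\mid\la_1-\mu_2+1,\]
and $\hom(\la,\mu)=0$ otherwise.
\item Let $m\ge3$, $\la_1\equiv-2$ and $\mu_2\not\equiv-1\bmod q$. Then $\hom(\la,\mu)=1$ if
\[d\le\la_2,\qquad\pp{\gamma}\mid\la_1-\mu_2+1\quad\text{and}\quad\pp{qD}\mid\la_1-\la_2+qD+1,\]
and $\hom(\la,\mu)=0$ otherwise.
\item Let $m\ge3$, $\la_1\equiv-2$ and $\mu_2\equiv-1\bmod q$. Write $\la_1=qA+2q-2$ and $\la_2=qB+q-1$, and let $l=\min\{B,D\}$. Then $\hom(\la,\mu)$ is the coefficient of $z^{\lfloor\sigma/q\rfloor+l-D}$ in $H_{(A-B+l,\,l)}$. It is at most 2.
\end{enumerate}
\end{theorem}

\begin{theorem}
Let $\la$ be any partition of $r$ and let $\mu=(\mu_1,\mu_2)$ be a partition of $r$ such that $\pp{\min\{\la_2,\mu_2\}}$ divides $\mu_1-\mu_2+1$. Then $\hom(\la,\mu)$ is the coefficient of $z^{\mu_2}$ in $(1-z)H_\la$.
\end{theorem}

\begin{theorem}
Fix $p$. Every positive integer equals $\hom(\la,\mu)$ for some $\la$ and some $\mu$ with two parts. Let $h_p(r)$ be the maximum of $\hom(\la,\mu)$ over all $n$ and all partitions $\la,\mu$ of an integer at most $r$ such that $\mu$ has at most two parts. Then
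\[\log_ph_p(r)=\tfrac12(\log_pr)^2+O(\log r\,\log\log r).\]
Both statements remain true if we require $\mu_2\le\la_1$.
\end{theorem}

\begin{remarks}
(1) By Lemma 2.1, the hypotheses of \cite[Theorem 3.1]{MS1} say that $(\la_2,\dots,\la_m)$ is a James partition and that the conditions displayed in Theorem 3.2(2) hold. So in case (2) the map constructed there spans the homomorphism space. Also, the spaces shown in \cite[Corollary 6.2]{MS1} to have dimension at least 2 have dimension exactly 2.

(2) Let $p=2$. For $\la=(8,3,1^4)$ and $\mu=(10,5)$, case (4) asks for the coefficient of $z^2$ in $H_{(3,1)}=(1+z^2)(1+z+z^2)$. This is 2, as found in \cite{Ly2}. For $\la=(4,3,1^4)$ and $\mu=(6,5)$, where $\mu_2>\la_1$, we get the coefficient of $z^2$ in $H_{(1,1)}=1+z+z^2$, which is 1.

(3) For $p>2$ we have $\hom(\la,\mu)=\dim\Hom_{\mathfrak S_r}(\Sp(\mu),\Sp(\la))$ by \cite[Theorem 3.7]{CL}. So in odd characteristic the three theorems hold for Specht modules.

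(4) Theorems 3.2 and 3.3 give no formula when all of the following hold: $\la_1\equiv-2\bmod p$, $(\la_2,\dots,\la_m)$ is not a James partition, and $\pp{\min\{\la_2,\mu_2\}}\nmid\mu_1-\mu_2+1$. The upper bound in Theorem 3.4 does include these pairs.
\end{remarks}

\section{Reductions}

In this section $\Gamma$ is either the identity functor or $Y\mapsto(Y\otimes M)^G$ with $M$ good, and $\mathcal P(\nu,b)$ stands for $Q(\nu,b)$ or $P(\nu,b;M)$ accordingly. Let $\nu=(\bar\nu,a,c)$ have $k\ge2$ nonnegative entries. Directly from the definitions,
\begin{equation}\label{split}
Q(\nu,0)=Q((\bar\nu,a),\infty)\otimes S^c,\qquad P(\nu,0;M)=P((\bar\nu,a),\infty;S^c\otimes M).
\end{equation}

\subsection{Merging two rows}

\begin{lemma}
If $f$ is homogeneous of degree $g$ in $w_1$, then
\[\tbinom{g+1+t}{t}[23]^tf=\sum_{u+v=t}E_{12}^{(u)}E_{13}^{(v)}\big([13]^u[21]^vf\big).\]
\end{lemma}

\begin{proof}
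Over the field of rational functions in the other variables, write $w_1=\xi w_2+\eta w_3$. Then $[13]=\xi[23]$ and $[21]=\eta[23]$, and the two operators are divided partial derivatives in $\xi$ and $\eta$. For $f=\xi^i\eta^{g-i}$ the claim is the identity $\sum_{u+v=t}\binom{i+u}{u}\binom{g-i+v}{v}=\binom{g+1+t}{t}$.
\end{proof}

\begin{lemma}
Let $k\ge3$ and $1\le b\le c$. Suppose that every element of $\Gamma(S^\nu)$ that vanishes for $w_{k-1}=w_k$ is a relation. Then $\mathcal P(\nu,b)\cong\mathcal P((\bar\nu,a+c),a)$ if $\pp b$ divides $a+1$, and $\mathcal P(\nu,b)=0$ otherwise. The supposition holds if some entry of $\bar\nu$ is not $-2$ modulo $p$.
\end{lemma}

\begin{proof}
Let $\epsilon$ be the substitution $w_k=w_{k-1}$. By (F1) it is surjective after applying $\Gamma$, in every nonnegative multidegree. It commutes with $E_i^{(t)}$ for $i\le k-2$, and the source of $E_{k-2}^{(t)}$ vanishes for $t>a$. On $S^{\nu(k-1,t)}$ we have $\epsilon E_{k-1}^{(t)}=\binom{a+t}{t}\epsilon$. The first statement now follows from Lemma 2.1.

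The kernel of $\epsilon$ is $[k-1,k]\,\Gamma(S^{(\bar\nu,a-1,c-1)})$. If $p\nmid\nu_i+2$ for some $i\le k-2$, it consists of relations by Lemma 4.1, applied with $t=1$ to $w_i,w_{k-1},w_k$.
\end{proof}

\subsection{Frobenius descent}
Let $\mathcal A$ be the class of modules having a filtration with quotients $X_1\otimes X_2^{[p]}$, where $X_1,X_2$ are good. It is closed under tensor products. In this subsection we take $M=T_h\otimes X^{[p]}$ with $X$ good. By (F3) and (F5), $M\otimes Z$ is good for $Z\in\mathcal A$. Hence for $Z\in\mathcal A$ the left exact functor $\Gamma_Z=\Gamma(Z\otimes-)$ preserves surjections with kernel in $\mathcal A$.

\begin{lemma}
Let $a,c\ge0$, let $j$ be the residue of $a+1$ modulo $p$ and let $Z\in\mathcal A$. Put $\delta=[12]$ and $E=E_{12}$.
\begin{enumerate}
\item The operator $\kappa=\delta^{-j}E^{p-1}$ maps $S^a\otimes S^c$ onto $(S^{a'})^{[p]}\otimes S^{c+p-1-j}$, with kernel in $\mathcal A$. It is linear over $K[x_1^p,y_1^p,x_2,y_2]$.
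\item If $j,c\ge1$, then $\Gamma_Z(S^a\otimes S^c)=\delta\,\Gamma_Z(S^{a-1}\otimes S^{c-1})+E\,\Gamma_Z(S^{a+1}\otimes S^{c-1})$.
\item If $c\ge j$, then the kernel of $\kappa$ on $\Gamma_Z(S^a\otimes S^c)$ is $E\,\Gamma_Z(S^{a+1}\otimes S^{c-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Linearity is clear. Every element of $S^a$ is a $K[x_1^p,y_1^p]$-linear combination of forms of degrees $j-1$ and $p-1+j$. The former are killed by $E^{p-1}$. If $f(w_1)$ has degree $p-1+j$, then $E^{p-1}f$ has degree $j<p$ in $w_1$ and is killed by $E$, so it is $\delta^j$ times a form in $w_2$. The resulting map $S^{p-1+j}\to S^{p-1-j}$ is nonzero, hence onto by (F3). Counting dimensions we obtain an exact sequence
\begin{equation}\label{layers}
0\to(S^{a'+1})^{[p]}\otimes S^{j-1}\to S^a\xrightarrow{\ \kappa\ }(S^{a'})^{[p]}\otimes S^{p-1-j}\to0.
\end{equation}
This is the case $c=0$. In general we tensor with $S^c$ and compose with the multiplication $S^{p-1-j}\otimes S^c\to S^{c+p-1-j}$, whose kernel is good.

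(2) On $S^{a+1}\otimes S^{c-1}$, applying $E$ and then putting $w_1=w_2$ is the same as putting $w_1=w_2$ and multiplying by $a+1\neq0$. Now use \eqref{CG} with $q=1$.

(3) First let $j=0$. Then $S^a=(S^{a'})^{[p]}\otimes S^{p-1}$ and $-\kappa$ is induced by the multiplication $S^{p-1}\otimes S^c\to S^{c+p-1}$. So $\ker\kappa=\delta\,(S^{a'})^{[p]}\otimes S^{p-2}\otimes S^{c-1}$. The image of $S^p$ under $E$ has dimension $p-1$ and vanishes for $w_1=w_2$, so it is $\delta S^{p-2}$. By linearity and a dimension count,
\begin{equation}\label{james}
0\to(S^{a'+1})^{[p]}\otimes S^{c-1}\to S^{a+1}\otimes S^{c-1}\xrightarrow{\ E\ }\ker\kappa\to0
\end{equation}
is exact, and it remains so after applying $\Gamma_Z$.

If $j\ge1$, then by repeated use of (2) every element is congruent modulo the image of $E$ to some $\delta^jg$ with $g\in\Gamma_Z(S^{a-j}\otimes S^{c-j})$. Since $\kappa(\delta^jg)=E^{p-1}g$, the case $j=0$ applies to $g$.
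\end{proof}

For $j=p-1$ the map $\kappa$ involves $w_1$ only. Up to sign it is the Cartier operator $S^a\to(S^{a'})^{[p]}$.

\begin{proposition}
Let $(\nu,b)$ be reduced, with $b\le c$, and use the notation of \textup{(H3)}.
\begin{enumerate}
\item The Hilbert polynomials of the graded spaces $Q$ satisfy the formula in \textup{(H3)}.
\item For each $h$ there is a set $U$ of at most two integers $u\le c^*/p$ such that, for all good $X$,
\begin{align*}
P(\nu,b;T_h\otimes X^{[p]})&\cong\bigoplus_{u\in U}P((\nu^*,u),b^*;X),\\
(Q(\nu,b)\otimes T_h)^{G_1}&\cong\bigoplus_{u\in U}Q((\nu^*,u),b^*)^{[p]},
\end{align*}
compatibly with the maps \eqref{nat}.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\delta=[k-1,k]$ and $E=E_{k-1,k}$. For $i\le k-2$ let $\kappa_i:S^{\nu_i}\to(S^{\nu_i'})^{[p]}$ be the map $\kappa$ in the variable $w_i$. It equals $[il]^{1-p}E_{il}^{p-1}$ for every $l\neq i$.

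If $c\ge j$, let $\pi_0$ be the map $\kappa$ in the variables $w_{k-1},w_k$. If $c<j$, then Lemma 4.3(2) and a dimension count give
\[S^a\otimes S^c=\delta^cS^{a-c}\oplus E(S^{a+1}\otimes S^{c-1}),\]
and we let $\pi_0$ be the projection to $S^{a-c}$. In both cases $\pi_0$ is linear over $K[x_{k-1}^p,y_{k-1}^p]$. We obtain a surjection
\[\pi=\kappa_1\cdots\kappa_{k-2}\pi_0:\Gamma(S^\nu)\to\Gamma\big((S^{\nu^*})^{[p]}\otimes S^{c^*}\big).\]

Let $\mathcal L\subseteq\Gamma(S^\nu)$ be the sum of the images of the $E_{il}$, $i<l$. It consists of relations because $b\ge1$. We claim that $\ker\pi=\mathcal L$. We have $\pi\mathcal L=0$ because $\kappa_iE_{il}=0$ and $\pi_0E=0$.

Suppose $c\ge j$. Apply $\pi_0,\kappa_{k-2},\dots,\kappa_1$ in turn. Since $c^*\ge p-1$, Lemma 4.3(3) shows that the successive kernels are the images of $E_{k-1,k},E_{k-2,k},\dots,E_{1k}$. Each of these operators commutes with the maps applied earlier, and those maps are surjective onto its source by Lemma 4.3(1). So the claim holds.

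Suppose $c<j$. For a vector $v=(v_x,v_y)$ of polynomials put $\dv_iv=\partial v_x/\partial x_i+\partial v_y/\partial y_i$. For $i\le k-2$ this defines a $G$-map $S^{\nu_i+1}\otimes S^1\to S^{\nu_i}$. By (F3) and \eqref{layers}, it is obtained by tensoring the surjection $\dv_i:S^{p-1}\otimes S^1\to S^{p-2}$ with $(S^{\nu_i'+1})^{[p]}$, and its image is $\ker\kappa_i$. The kernel of this surjection has composition factors $S^{p-2}$ and $(S^1)^{[p]}$, so it lies in $\mathcal A$. Arguing as in the previous paragraph, $\ker\pi$ is the sum of the images of $E$ and of the $\dv_i$. By Lemma 4.3(2), an element in the source of $\dv_i$ has the form $\delta v+E\tilde v$. Now $\dv_iE\tilde v=E\dv_i\tilde v\in\mathcal L$, and Cramer's rule gives
\[\dv_i(\delta v)=E_{i,k-1}\det(v,w_k)+E_{ik}\det(w_{k-1},v)\in\mathcal L.\]
This proves the claim.

If $p\nmid t$, the image of $E_i^{(t)}$ lies in $\mathcal L$. Next, $\pi E_i^{(pt)}=E_i^{(pt)}\pi$ for the remaining operators that define relations. This is clear for $i=k-1$; note that no such operator occurs when $c<j$. For $i\le k-2$, the operator $E_i^{(pt)}$ commutes with $\kappa_i$. On polynomials in $x_i^p,y_i^p$ it involves $w_{i+1}$ only through multiplication by $x_{i+1}^p,y_{i+1}^p$, so it commutes with the other factors of $\pi$. Moreover $\pi$ is surjective in the multidegrees $\nu(i,pt)$ concerned. Therefore
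\begin{equation}\label{desc}
\mathcal P(\nu,b)\cong\Gamma\big((S^{\nu^*})^{[p]}\otimes S^{c^*}\big)\Big/\sum\operatorname{Im}E_i^{(pt)},
\end{equation}
where $t\le b^*$ for the last index $i$. These operators are the Frobenius twists of the $E_i^{(t)}$, and they involve the last variable $(x,y)$ only through multiplication by $x^p,y^p$.

For (1), split $S^{c^*}$ according to the residue $\rho$ of the exponent of $y$. Each summand is a fixed monomial with $y$-degree $\rho$ times $(S^{\lfloor(c^*-\rho)/p\rfloor})^{[p]}$, and the splitting respects the relations in \eqref{desc}. Since $\pi$ lowers the degree in the $y_i$ by $(k-2)(p-1)+\min\{c,j\}$, the formula follows.

For (2), apply the exact functor $(-\otimes T_h)^{G_1}$ to the sequence \eqref{layers} for $S^{c^*}$. By (F5), each of the two outer terms contributes either zero or one module $(S^u)^{[p]}$ with $u\le c^*/p$. If both contribute, the two values of $u$ have different parities, so the extension splits canonically. Thus $(S^{c^*}\otimes T_h)^{G_1}=\bigoplus_{u\in U}(S^u)^{[p]}$, compatibly with multiplication by $x^p,y^p$ as $c^*$ varies in its residue class. Taking $G_1$-invariants first in \eqref{desc} gives both isomorphisms.
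\end{proof}

\begin{cor}
The Hilbert polynomial of $Q(\nu,b)$ is $H(\nu,b)$. In particular, for every partition $\la$ of $r$,
\[H_\la(z)=\sum_{u=0}^r\dim\Hom_{GL_n(K)}(\Delta(\la),D_{r-u}V\otimes D_uV)\,z^u.\]
If $\la$ has at most two parts, all coefficients are at most 2.
\end{cor}

\begin{proof}
The first two statements follow from \eqref{split}, Lemma 4.2, Proposition 4.4(1) and Lemma 2.2. For $\nu=(a,c)$, the inequality $c\le\pp b$ holds at the start, where $b=c$, and is preserved by (H3) as long as two entries remain. The summands in (H3) involve disjoint sets of powers of $z$. So every nonzero coefficient of $H_\la$ is a coefficient of some $\chi_a\chi_c$ with $c\le1$.
\end{proof}

\section{Proofs of the dimension formulas}

Put $e=\mu_1-\mu_2$ and $P=P(\la,\infty;S^e)$, so that $\hom(\la,\mu)=\dim P$. The variable of $S^e$ is $w_0$.

\subsection{Proof of Theorem 3.2}
Consider first $P_0=P((\la_1,r-\la_1),\la_2;S^e)$. By (F2) it is zero if $\mu_2>\la_1$. Otherwise it is spanned by $f=[01]^{\la_1-\mu_2}[02]^d[12]^{\mu_2}$, and the relations are spanned by
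\[E_{12}^{(t)}\big([01]^{\la_1-\mu_2+t}[02]^{d-t}[12]^{\mu_2}\big)=\tbinom{\la_1-\mu_2+t}{t}f,\qquad1\le t\le\min\{\la_2,d\}.\]
So $\dim P_0$ is the number given in (2). This settles $m=2$. Statement (1) follows by repeated use of Lemma 4.2.

From now on $m\ge3$ and $(\la_2,\dots,\la_m)$ is a James partition. Write $\la_2=qB+q-1$. Since $\la_2\not\equiv-2\bmod p$, Lemma 4.2 merges rows $3,\dots,m$ and gives
\[P\cong P((\la_1,\la_2,\sigma),\la_3;S^e).\]
We now write $\Gamma(Y)=(S^e\otimes S^{\la_1}\otimes Y)^G$. By (F4) we have the following.
\begin{enumerate}
\item[$(*)$] The functor $\Gamma$ preserves every surjection with kernel $Y\otimes X$, where $X$ is good and the weights of $Y$ are at most $\la_1+1$.
\end{enumerate}

\textbf{Relations from rows 2 and 3.}
Write $E^{(t)}=E_{23}^{(t)}$ and $\pi=E^{(q-1)}$. On $S^{\la_2}\otimes S^\sigma=(S^B)^{[q]}\otimes S^{q-1}\otimes S^\sigma$, the map $\pi$ multiplies the last two factors. By $(*)$ it induces a surjection
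\[\pi:\Gamma(S^{\la_2}\otimes S^\sigma)\to\mathcal V=\Gamma\big((S^B)^{[q]}\otimes S^{\sigma+q-1}\big).\]
We claim that its kernel is the sum $\mathcal R$ of the images of the $E^{(t)}$, $1\le t\le\la_3$. By Lemma 2.1 we have $\pi\mathcal R=0$. For the converse we show by induction on $s=1,p,\dots,q$ that $E^{(s-1)}f=0$ implies $f\in\mathcal R$. The case $s=1$ is trivial.

Let $s<q$, so that $s\le\la_3$, and suppose $E^{(ps-1)}f=0$. Write $\la_2+1=s(v+1)$, where $p\mid v+1$. Then $g=E^{(s-1)}f$ lies in $\Gamma((S^v)^{[s]}\otimes S^{\sigma+s-1})$ and is killed by $(E^{(s)})^{p-1}$. Twist \eqref{james}, for $a=v$ and all $c$, by $[s]$ and extend scalars from $K[x_3^s,y_3^s]$ to $K[x_3,y_3]$. We obtain the exact sequence
\[0\to(S^{(v+1)/p})^{[ps]}\otimes S^{\sigma-1}\to(S^{v+1})^{[s]}\otimes S^{\sigma-1}\xrightarrow{E^{(s)}}\ker (E^{(s)})^{p-1}\to0.\]
By (F3) we also have a surjection $E^{(s-1)}:S^{\la_2+s}\otimes S^{\sigma-s}\to(S^{v+1})^{[s]}\otimes S^{\sigma-1}$, whose kernel is $(S^{v+1})^{[s]}$ tensored with a good module. The twisted factors have highest weight $\la_2+1$, so $(*)$ applies to both surjections. Hence $g=E^{(s)}E^{(s-1)}\tilde f$ for an invariant $\tilde f$. Then $E^{(s-1)}$ kills $f-E^{(s)}\tilde f$, and so $f\in\mathcal R$. This proves the claim. In particular, the class of $f$ in $P$ depends only on $\pi f$.

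\textbf{The case $\la_1\not\equiv-2\bmod q$.}
Let $t$ be the largest power of $p$ dividing $\la_1+2$. Then $t<q$, so $t\le\la_3$, and $p\nmid\binom{\la_1+1+t}{t}$. By Lemma 4.1, $[23]^t\,\Gamma(S^{\la_2-t}\otimes S^{\sigma-t})$ consists of relations.

By \eqref{CG} there is a $G$-map $\omega:S^{2q-1-t}\to S^{t-1}$ such that
\[\pi\big([23]^tg(w_2)\big)=[23]^q\,\omega(g)(w_3).\]
It is nonzero on $x^{q-1}y^{q-t}$, hence onto by (F3). Applying $(*)$ to $\omega$ and to multiplication, we see that
\[\Gamma\big((S^{B-1})^{[q]}\otimes S^{2q-1-t}\otimes S^{\sigma-t}\big)\to\Gamma\big((S^{B-1})^{[q]}\otimes S^{\sigma-1}\big)\]
is onto. So every element of $[23]^q\,\Gamma((S^{B-1})^{[q]}\otimes S^{\sigma-1})$ is the image under $\pi$ of a relation. If $f$ vanishes for $w_2=w_3$, then so does $\pi f$, and by \eqref{CG} it is such an element. Thus $f$ is a relation. Lemma 4.2 gives $P\cong P_0$, which proves (2).

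\textbf{The space $\mathcal V$ for $\la_1\equiv-2\bmod q$.}
Write $\la_1=qA+2q-2$; then $A\ge B$. Let $\alpha,\beta\in\{0,\dots,q-1\}$ be the residues of $\mu_2$ and $\la_1-\mu_2$ modulo $q$, and put
\[f_*=[01]^\beta[03]^\gamma[13]^\alpha,\qquad f_0=[01]^\beta[03]^\gamma[13]^{q-1-\beta}[12]^{q-1}.\]
We claim that every $f\in\mathcal V$ has the form $f_*g^{[q]}$ with $g$ an invariant polynomial. Since $[13]w_2=[12]w_3+[23]w_1$, we have
\[[13]^{qB}f=\sum_if_i\,[12]^{qi}[23]^{q(B-i)}\]
with invariants $f_i$ of $w_0,w_1,w_3$. By (F2), $f_i$ is a multiple of $[01]^{\beta_i}[03]^{\gamma_i}[13]^{\mu_2}$, where $\beta_i\equiv\beta$ and $\gamma_i\equiv\gamma\bmod q$. Hence $[13]^{qB}f=f_*\tilde g^{[q]}$ for an invariant $\tilde g$, and $[13]^B$ divides $\tilde g$ because $\alpha<q$. This proves the claim. The same argument applies with $(\la_1+qs,\la_2-qs)$ in place of $(\la_1,\la_2)$.

Also, $E_{12}^{(t)}f_0=0$ for $t\ge q$. So for every polynomial $g$ we have
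\begin{equation}\label{f0}
E_{12}^{(qs)}(f_0g^{[q]})=f_0\,(E_{12}^{(s)}g)^{[q]},\qquad\pi(f_0g^{[q]})=[13]^{2q-2-\alpha-\beta}f_*g^{[q]}.
\end{equation}
Below we use the identity $e+\sigma=\la_1-\la_2+2d$.

\textbf{The case $\mu_2\equiv-1\bmod q$.}
Here $\alpha=\beta=q-1$. If $f_*g^{[q]}\in\mathcal V$, then $g$ has multidegree $(e_1,A,B,\sigma_1)$, where
\[e_1=\tfrac{e+1-\gamma}{q}-1,\qquad\sigma_1=\tfrac{\sigma-\gamma}{q}=\lfloor\sigma/q\rfloor,\qquad e_1+\sigma_1=A-B+2D.\]
By \eqref{f0}, the map $g\mapsto f_0g^{[q]}$ induces a surjection
\begin{equation}\label{big}
P((A,B),\infty;S^{e_1}\otimes S^{\sigma_1})\to P.
\end{equation}

To construct a left inverse, let $C$ be the product of the divided partial derivatives of order $q-1$ in $x_1$ and in $y_1$. It commutes with $\pi$ and with all $E_{12}^{(t)}$, and its values are polynomials in $x_1^q,y_1^q$. On such polynomials $E_{12}^{(t)}$ is zero if $q\nmid t$, and commutes with $\pi$ if $q\mid t$. Therefore $C\pi$ kills $\mathcal R$ and the images of the $E_{12}^{(t)}$ with $q\nmid t$, and it commutes with the $E_{12}^{(qs)}$. Moreover
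\[C\big([01]^{q-1}[13]^{q-1}\big)=\sum_{i=0}^{q-1}(x_0y_3)^i(x_3y_0)^{q-1-i}=[03]^{q-1},\]
so $C(f_*g^{[q]})=[03]^{q-1+\gamma}g^{[q]}$. It follows that the map $f\mapsto g$ defined by $\pi f=f_*g^{[q]}$ sends relations to relations. Thus \eqref{big} is an isomorphism.

Use the Pl\"ucker relation to eliminate the product $[03][12]$. By (F2), the invariants of degrees $e_1$ in $w_0$, $\sigma_1$ in $w_3$, and total degree $A+B$ in $w_1,w_2$ are then the polynomials
\[[12]^{B-l}[03]^{D-l}F([01],[02],[31],[32]),\]
where $F$ has total degree $A-B+2l$ and degree $\sigma_1+l-D$ in its last two arguments. The four arguments are algebraically independent, and under $w_1\mapsto w_1+sw_2$ they transform like $x_1,x_2,y_1,y_2$. So the left side of \eqref{big} is the part of degree $\sigma_1+l-D$ of $Q((A-B+l,l),\infty)$. Now (4) follows from Corollary 4.5.

\textbf{The case $\mu_2\not\equiv-1\bmod q$.}
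Here $\alpha+\beta=q-2$. Let $t$ be the largest power of $p$ dividing $\beta+1$. Then $t\le\la_3$ and $p\nmid\binom{\beta+t}{t}$. If $f=f_*g^{[q]}\in\mathcal V$ is divisible by $[03]^t$, then
\[E_{13}^{(t)}\big(f\,[01]^t/[03]^t\big)=\tbinom{\beta+t}{t}f.\]
The map $\pi$ commutes with $E_{13}^{(t)}$ and is also surjective for $(\la_1+t,\la_2,\sigma-t)$. So $f$ is the image of a relation. In particular $P=0$ if $t\le\gamma$. We assume from now on that $\gamma<t$, which is the condition $\pp\gamma\mid\la_1-\mu_2+1$.

If $f_*g^{[q]}\in\mathcal V$, then $g$ has multidegree $(e_1,A+1,B,\sigma_1+1)$, where
\[e_1=\tfrac{e-\beta-\gamma}{q},\qquad\sigma_1=\tfrac{\sigma-1-\alpha-\gamma}{q},\qquad e_1+\sigma_1=A-B+2D.\]
Both $\alpha+1$ and $\beta+1$ are multiples of $t$ smaller than $q$. Hence $\beta+\gamma$ and $1+\alpha+\gamma$ are smaller than $q$, and so $e_1,\sigma_1\ge0$. Let $\bar g$ be obtained from $g$ by putting $w_0=w_3$. By the previous paragraph, the class in $P$ determined by $f_*g^{[q]}$ depends only on $\bar g$. By (F2), $\bar g$ is a multiple of $[12]^{B-D}[13]^{c+1}[23]^D$, where $c=A-B+D$. Thus $\dim P\le1$, and $P=0$ unless $D\le B$, that is, $d\le\la_2$.

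Let $D\le B$. For $0\le s\le D$ choose, using (F1), an invariant $g_s$ of multidegree $(e_1,A+s,B-s,\sigma_1)$ with $\bar g_s=[12]^{B-D}[13]^{c+s}[23]^{D-s}$. By \eqref{f0}, the class of $f_0g_0^{[q]}$ spans $P$, and the relation $E_{12}^{(qs)}(f_0g_s^{[q]})$ represents $\binom{c+s}{s}$ times this class. So $P=0$ unless $\pp D\mid c+1$. As $q(c+1)=\la_1-\la_2+qD+1$, this is the last condition in (3).

It remains to show that $P\ne0$ when the three conditions hold. We use the Carter--Payne map \cite{CP} for $SL_2$, in the following form. For $F\in S^e$ and a nonzero vector $w$, choose $u$ with $\det(u,w)=1$ and let $\theta(F)(w)$ be the coefficient of $s^\gamma$ in $F(w+su)$. Adding a multiple of $w$ to $u$ changes this coefficient by a combination of the $\binom{e-\gamma+i}{i}$, $1\le i\le\gamma$. These vanish, because $e-\gamma\equiv\beta\bmod q$. So $\theta(F)$ is well defined and regular for $w\neq0$, and $\theta$ is a $G$-map $S^e\to S^{e-2\gamma}$.

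Let $\phi$ be the operation of applying $\theta$ in $w_0$ and then putting $w_0=w_3$. It commutes with all $E_{12}^{(i)}$ and $E_{23}^{(i)}$, and $\phi([03]^\gamma F)=\bar F$. Hence $\phi(f_0g_0^{[q]})$ is, up to sign, the monomial
\[f_1=[12]^{\la_2-qD}[13]^{qc+q-1}[23]^{qD}.\]
By (F2), $\phi$ maps the relations coming from $E_{23}^{(i)}$, $1\le i\le\la_3$, to multiples of $\binom{\la_2-qD+i}{i}f_1$. It maps those coming from $E_{12}^{(i)}$ to zero if $i>qD$, and to multiples of $\binom{qc+q-1+i}{i}f_1$ if $1\le i\le qD$. All these binomial coefficients vanish by Lemma 2.1. So $\phi$ induces a nonzero linear form on $P$, and the proof is complete. \qed

\subsection{Proof of Theorem 3.3}
For every finite dimensional module $Y$, with weight spaces $Y_i$, we have
\[\sum_i(-1)^i\dim H^i(G,Y\otimes S^e)=\dim Y_e-\dim Y_{e+2},\]
since both sides are additive and they agree on the $S^a$. By Corollary 4.5 it is therefore enough to show that \eqref{nat} is an isomorphism and that $Q(\nu,b)\otimes M$ is acyclic, for $(\nu,b)=(\la,\infty)$ and $M=S^e$.

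Suppose first that $\pp{\mu_2}\mid e+1$. If $L$ is simple of highest weight $u$ and $L\otimes S^e$ is not acyclic, then $u>e$ and $u$ is in the block of $e$. By the description of the blocks \cite[II.7.2]{Jan}, $2\pp{\mu_2}$ divides $u-e$, and so $u>r$. Hence $Y\otimes S^e$ is acyclic whenever the weights of $Y$ are at most $r$, and both assertions follow.

For the case $\pp{\la_2}\mid e+1$ we define classes $\mathcal G_N$ of good modules. The class $\mathcal G_0$ consists of all good modules. For $N\ge1$, the class $\mathcal G_N$ consists of the modules having a filtration with quotients $T_h\otimes X^{[p]}$, $X\in\mathcal G_{N-1}$. By (F3) we have $S^e\in\mathcal G_N$ if $p^N\mid e+1$. Each $\mathcal G_N$ is stable under tensoring with good modules. This follows by induction from \eqref{layers} and (F5), since for $i<p$ the module $T_h\otimes S^i$ is tilting and projective over $G_1$.

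We prove the two assertions for all $M\in\mathcal G_N$ and all $(\nu,b)$ such that $\nu_2,\dots,\nu_{k-1}$ and $\min\{b,\nu_k\}$ are smaller than $p^N$, with no condition if $k=1$. We use induction on $N$ and then on $k$, the case $k=1$ being trivial. In the situations of (H1) and (H2), equation \eqref{split} and Lemma 4.2 either show that both $P$ and $Q$ vanish, or lower $k$ and preserve the hypotheses.

So let $(\nu,b)$ be reduced, which forces $N\ge1$. As functors of good modules $M$, the source of \eqref{nat} is right exact and the target is left exact. Hence the two assertions pass to extensions, and we may assume $M=T_h\otimes X^{[p]}$ with $X\in\mathcal G_{N-1}$. The pairs $((\nu^*,u),b^*)$ of Proposition 4.4(2) satisfy the hypothesis for $N-1$. By induction \eqref{nat} is an isomorphism. Finally, $Q(\nu,b)\otimes M$ is injective over $G_1$, so
\[H^i(G,Q(\nu,b)\otimes M)\cong\bigoplus_{u\in U}H^i\big(G,Q((\nu^*,u),b^*)\otimes X\big)=0\]
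for $i>0$. \qed

\section{Homomorphism spaces of large dimension}

We first show that the dimensions include the numbers of partitions of an integer into powers of $p$. The growth of these numbers was studied by Mahler \cite{Ma}; we only need an elementary estimate.

\begin{proposition}
Let $L\ge2$ and $N\ge0$. There are partitions $\la$ and $\mu=(\mu_1,\mu_2)$ with $\mu_2\le\la_1$ such that $\hom(\la,\mu)$ is the number of partitions of $N$ with parts in $\{1,p,\dots,p^{L-1}\}$. For $N=p^{L-1}$ their degree may be taken to be $O(Lp^L)$, with a constant depending only on $p$.
\end{proposition}

\begin{proof}
Let $a\ge0$ and $k_0,\dots,k_{L-1}\ge2$. Let $\la$ have first part $p^L(a+2)-2$ and, for each $0\le s<L$, a further $k_s$ parts equal to $p^{s+1}+p^s-2$. Its last $k_0$ parts equal $p-1$ and all the others are $-2$ modulo $p$.

Rule (H2) replaces the last $k_0$ parts by $(p-1,(k_0-1)(p-1))$, with $b=p-1$. Then (H3) applies, with $j=0$, $c^*=k_0(p-1)$ and $b^*=0$. After two uses of (H1) we are left with the partition of the same kind defined by $L-1$, $a$ and $k_1,\dots,k_{L-1}$, which is $(a)$ at the last stage. By induction
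\begin{equation}\label{prod}
H_\la=z^g\,\chi_a(z^{p^L})\prod_{s=0}^{L-1}\chi_{k_s(p-1)}(z^{p^s}),\qquad g=p^L-1+\sum_{s=1}^{L-1}(p^s-1)k_s.
\end{equation}

Choose the $k_s$ with $p^sk_s\ge pN$, put $\mu_2=g+pN$, and choose $a$ with $p^La\ge\mu_2$. The degree of $\la$ is
\[r=2g+p^La+(p-1)\sum_{s=0}^{L-1}p^sk_s\ge2\mu_2.\]
Increasing $k_0$ by less than $p^{L+1}$, we may arrange that $p^{L+1}$ divides $r-2\mu_2+1$. Put $\mu_1=r-\mu_2$. Since $\la_2<p^{L+1}$, Theorem 3.3 applies. By \eqref{prod}, $\hom(\la,\mu)$ is the coefficient of $z^{pN}$ in $\prod_{s=1}^L(1-z^{p^s})^{-1}$, as required. For $N=p^{L-1}$ we may start from $k_s=p^{L-s}$ and $a=L+1$.
\end{proof}

\begin{example}
Let $p=2$ and $\la=(14,4^4,1^{15})$. By \eqref{prod} we have $H_\la=z^7\chi_{15}(z)\chi_4(z^2)\chi_2(z^4)$, and Theorem 3.3 gives $\hom(\la,(30,15))=3$.
\end{example}

For real $R\ge0$ let $\Theta(R)$ be the supremum of $\dim P(\nu,b;S^e)$ over all $b,e$ and all sequences $\nu$ of nonnegative integers with sum at most $R$. Thus $\Theta(R)=1$ for $R<1$.

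\begin{proposition}
We have $\Theta(R)\le4p^2(R+1)\,\Theta(R/p)$.
\end{proposition}

\begin{proof}
Put $\tau=\Theta(R/p)$. By right exactness, $\dim P(\nu,b;-)$ is subadditive on filtrations by good modules.

Suppose first that $(\nu,b)$ is reduced. By Proposition 4.4(2), the space $P(\nu,b;T_h\otimes(S^v)^{[p]})$ has dimension at most $2\tau$. It is zero if $p-2$ is an entry of $\bar\nu$, because $(p-2)'=-1$.

If $e\ge p-1$, write $e=i+p-1+pv$ with $0\le i<p$. Then $S^e$ is a quotient of $S^i\otimes S^{p-1}\otimes(S^v)^{[p]}$ by a good submodule, and $S^i\otimes S^{p-1}$ is a direct sum of at most $p$ modules $T_h$. Hence $\dim P(\nu,b;S^e)\le2p\tau$.

Let $e\le p-2$. If $k=2$, the dimension is at most 1 by (F2). If $k\ge3$, let $\nu^-=(\nu_2,\dots,\nu_k)$. The pair $(\nu^-,b)$ is reduced, and $P(\nu,b;S^e)$ is a quotient of $P(\nu^-,b;S^{\nu_1}\otimes S^e)$. There are two possibilities.

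If $\nu_1\ge2p-2$, then $S^{\nu_1}\otimes S^e$ has a filtration with fewer than $p$ quotients $S^u$, all with $u\ge p$. So the dimension is at most $2p^2\tau$.

If $\nu_1=p-2$, comparing characters of tilting modules shows that $S^{p-2}\otimes S^e$ is the direct sum of $S^{p-2-e}$ and at most $p$ modules $T_h$. The latter contribute at most $2p\tau$, and they contribute nothing if $p-2$ occurs among $\nu_2,\dots,\nu_{k-2}$. We repeat the argument with $P(\nu^-,b;S^{p-2-e})$. The modules $T_h$ contribute in at most one of these repetitions. Altogether, for reduced pairs,
\[\dim P(\nu,b;S^e)\le2p\tau+2p^2\tau\le4p^2\tau.\]

Now let $(\nu,b)$ be arbitrary. If $\min\{b,\nu_k\}=0$, we apply \eqref{split}. This costs a factor of at most $R+1$, since $S^{\nu_k}\otimes S^e$ has a filtration with at most $\nu_k+1$ quotients $S^u$. Further uses of \eqref{split} only delete zero entries. After that, Lemma 4.2 keeps $b$ positive and leads to the zero space, to $k=1$, or to a reduced pair.
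\end{proof}

\begin{proof}[Proof of Theorem 3.4]
For $L=2$, Proposition 6.1 gives the dimension $\lfloor N/p\rfloor+1$. So every positive integer occurs.

Next take $N=p^{L-1}$. For $1\le s\le L-1$ we may choose the number of parts equal to $p^s$ freely between 0 and $N/(Lp^s)$, and complete with parts equal to 1. So in degree $O(Lp^L)$ there is a pair with $\mu_2\le\la_1$ and
\[\hom(\la,\mu)\ge p^{(L-1)(L-2)/2}/L^{L-1}.\]
Given $r$, we may take $L=\log_pr-O(\log\log r)$, and the lower bound follows.

Finally, Lemma 2.2 and Proposition 6.3 give
\[h_p(r)\le\Theta(r)\le\prod_{0\le s\le\log_pr}\frac{8p^2r}{p^s}.\]
Hence $\log_ph_p(r)\le\frac12(\log_pr)^2+O(\log r)$.
\end{proof}

\end{document}
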